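\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{claim}{Claim}[teo]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\con}{\subseteq}
\newcommand{\vep}{\varepsilon}
\newcommand{\cantor}{2^{\N}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KG}{KG}

\title{The Solecki ideal, colorings, and concentration of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

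\begin{document}

\begin{abstract}
The Solecki ideal $\mc S$ consists of the families of clopen subsets of $\cantor$ of measure $1/2$ that can be pierced by finitely many points. M.~Hru\v s\'ak asked whether the random graph ideal is Kat\v etov below $\mc S$. We show that it is not: every finite coloring of the pairs of such clopen sets has a homogeneous family outside $\mc S$. We also show that this fails for colorings of triples.

The proof goes through a solution of the finite version of the problem, posed by Holmsen, Hru\v s\'ak and Rold\'an-Pensado. For all $\alpha<1$, $r$ and $t$, if $n$ is large and $1\le k\le\alpha n$, then every $r$-coloring of the pairs of $k$-subsets of an $n$-set has a homogeneous family that cannot be pierced by $t$ points. The same method gives the asymptotically optimal threshold for monochromatic triangles with empty intersection, and the asymptotic value of all Kneser Ramsey numbers. It builds on the use of concentration of measure by Lopez-Abad, Olmos-Prieto and Uzc\'ategui-Aylwin to find monochromatic coverings.
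\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem provides an infinite homogeneous set for every finite coloring of the pairs of a countably infinite set $X$. Given an ideal $\mc I$ on $X$, one may ask for a homogeneous set that does not belong to $\mc I$. For two colors there is a single obstruction, the ideal $\mc R$ generated by the cliques and the independent sets of the random graph: some $2$-coloring has all its homogeneous sets in $\mc I$ exactly when $\mc R$ is below $\mc I$ in the Kat\v etov order $\le_K$ (see \cite{HMTU}). Such a coloring is easy to find for most classical tall ideals. Still, J.~Greb\'ik and M.~Hru\v s\'ak \cite{GH} proved, by a complexity argument, that some tall $F_\sigma$ ideals have none. An explicit example was built by J.~Lopez-Abad, V.~Olmos-Prieto and C.~Uzc\'ategui-Aylwin \cite{LOU}.

One classical ideal has remained undecided. Let $\Omega$ be the set of clopen subsets of $\cantor$ of measure $1/2$. The \emph{Solecki ideal} $\mc S$ consists of those $\mc A\con\Omega$ for which some finite set of points meets every member of $\mc A$. It is a tall $F_\sigma$ ideal, introduced by S.~Solecki \cite{Sol} to characterize the filters that satisfy Fatou's lemma. In his study of the Kat\v etov order among the basic Borel ideals, Hru\v s\'ak \cite{Hru} left open whether $\mc R\le_K\mc S$. The weaker partition relation in which only one of the two colors is required to give a set outside $\mc S$ was studied by J.~Pelayo G\'omez \cite{Pel}.

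We answer Hru\v s\'ak's question in Theorem \ref{thm:pairs} and Corollary \ref{cor:katetov}. Every coloring of $[\Omega]^2$ with finitely many colors has a homogeneous set outside $\mc S$, and so $\mc R\not\le_K\mc S$. The dimension cannot be raised: in Theorem \ref{thm:triples} we define a $2$-coloring of $[\Omega]^3$ all of whose homogeneous sets are in $\mc S$.

Most of the difficulty is already present in a finite problem, asked by Hru\v s\'ak for $\alpha=1/2$ and by A.~Holmsen and E.~Rold\'an-Pensado in general (see \cite[Problem 2]{HMPSZ}). Given $0<\alpha<1$ and $t$, is there an $n$ such that every $2$-coloring of the pairs of $\alpha n$-subsets of an $n$-set has a homogeneous family that cannot be pierced by fewer than $t$ points? Holmsen and Rold\'an-Pensado singled out the following case \cite[Problem 3]{HMPSZ}: for large $k$ and $n=2k-1$, must every $2$-coloring of the pairs of $k$-subsets of an $n$-set have a homogeneous triple with empty intersection? E.~Heath, G.~McCourt, A.~Parker, C.~Schwieder and S.~Zerbib \cite{HMPSZ} solved the general problem for $t=3$ and $\alpha<1/4$, and they found such triples for $n=7k/3$ when $k\ge12$ is a multiple of $6$. They asked for the least possible ratio $n/k$ \cite[Problem 4]{HMPSZ}. Recently I.~Araujo \cite{Ara} found such triples whenever $k\ge2$ and $n\ge 2k+1$.

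In Corollary \ref{cor:piercing} we give a positive answer to the general problem for all $\alpha$ and $t$, and for any number of colors. In Corollary \ref{cor:sharp} we obtain homogeneous triples with empty intersection as soon as $n\ge(3/2+\vep)k$ and $k$ is large, and the constant $3/2$ is optimal. We also determine the growth of the \emph{Kneser Ramsey number} $R^{\KG}_k(s,t)$, the least $n$ such that every red/blue coloring of the edges of the Kneser graph $\KG(n,k)$ has a red $K_s$ or a blue $K_t$. It was shown in \cite{HMPSZ} that $R^{\KG}_k(s,s)\le (R(s,s-1)+1)k+O_s(1)$, where the coefficient of $k$ is exponential in $s$. Corollary \ref{cor:kneser} gives $R^{\KG}_k(s,t)=(\max\{s,t\}+o(1))k$. All three corollaries are instances of Theorem \ref{thm:finite}.

Our starting point is an argument from \cite[Section 5.1]{LOU}, where it serves to construct pathological coloring ideals. There one colors sets, rather than pairs of sets, and looks for a monochromatic covering. By concentration of measure, the Hamming fattening of a large color class has measure close to $1$, so several copies of it must intersect. This gives monochromatic sets that cover almost everything, and one further set takes care of the remainder.

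We keep both steps. A coloring of pairs cannot be fattened directly, because each set lies in several pairs. However, if the relevant pairs form a graph and all the sets are frozen except for two non-adjacent ones, then the constraints on these two are separate, and their fattenings must intersect. In Section \ref{sec:concentration} we repeat this operation to obtain monochromatic approximate copies of bipartite configurations. In Section \ref{sec:finite} the error is absorbed by the sets outside the bipartite configuration, within the partite construction of J.~Ne\v set\v ril and V.~R\"odl \cite{NR}. Section \ref{sec:solecki} contains the passage to $\mc S$.

Some other related work should be mentioned. Our use of fattenings is a form of the blowing-up method of R.~Ahlswede, P.~G\'acs and J.~K\"orner \cite{AGK}. Sharper estimates for events in correlated product spaces, each depending on one variable, are given in \cite{MOS,HHM}. For colorings of points, C.~Reiher, V.~R\"odl and M.~Sales \cite{RRS} used partite constructions to obtain Ramsey structures with large independent sets. Finally, Theorem \ref{thm:finite} is close in spirit to the dual Ramsey statement for equipartitions proposed in \cite{KST}, an approximate form of which was proved by concentration in \cite{FLMT}. We use neither that statement nor its approximate form.

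\section{Preliminaries}\label{sec:prelim}

We identify $n\in\N$ with $\{0,\dots,n-1\}$. We write $\#X$ for the cardinality of $X$ and $[X]^d$ for the set of its $d$-element subsets. A set $H\con X$ is \emph{homogeneous} for $c:[X]^d\to r$ if $c$ is constant on $[H]^d$, and $\hom(c)$ is the family of all such sets. For a finite binary sequence $s$ of length $|s|$, the \emph{cylinder} $[s]\con\cantor$ is the set of its infinite extensions. The usual product measure on $\cantor$ is denoted by $\lambda$.

The \emph{piercing number} $\tau(\mc A)$ of a family $\mc A$ of non-empty sets is the least cardinality of a set that meets all its members. Thus
\[
\mc S=\{\mc A\con\Omega:\tau(\mc A)\text{ is finite}\}.
\]
Sets outside an ideal $\mc I$ are called \emph{$\mc I$-positive}. For ideals $\mc I$ on $X$ and $\mc J$ on $Y$, we write $\mc J\le_K\mc I$ if there is $f:X\to Y$ such that $f^{-1}(A)\in\mc I$ for all $A\in\mc J$. Suppose that $f$ witnesses $\mc R\le_K\mc I$, and color $\{x,y\}\in[X]^2$ according to whether $f(x)$ and $f(y)$ are adjacent in the random graph. The image of a homogeneous set is a clique or an independent set, so this coloring $c$ satisfies $\hom(c)\con\mc I$.

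A \emph{complex} on a finite set $V$ is a family $\mc Z\con\mc P(V)$ that is closed under subsets and contains all singletons. An example is the family $\Ind(G)$ of independent sets of a graph $G$. A probability $\mu$ on $\mc Z$ is the law of a random subset $Z$ of $V$. It is \emph{full} if $\mu(Z)>0$ for every $Z\in\mc Z$. Its \emph{marginal} $\mu_W$ on $W\con V$ is the law of $Z\cap W$.

\begin{defi}[Moments, balanced probabilities]
The \emph{moments} of a function $\mu:\mc Z\to\R$ are the numbers
\[
\widehat\mu(S):=\sum_{S\con Z\in\mc Z}\mu(Z)\qquad(S\con V).
\]
Given a graph $G$ on $V$, a probability $\mu$ on $\mc Z$ is \emph{$(a,b)$-balanced} over $G$ if $\widehat\mu(\{v\})=a$ for every $v\in V$ and $\widehat\mu(\{u,v\})=b$ for every edge $\{u,v\}$ of $G$.
\end{defi}

Note that $\widehat\mu(S)=0$ for $S\notin\mc Z$. The remaining moments can be used as coordinates.

\begin{prop}\label{prop:moments}
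Let $\mc Z$ be a complex on $V$.
\begin{enumerate}[(i),wide=0pt]
\item The map $\mu\mapsto(\widehat\mu(S))_{S\in\mc Z\setminus\{\emptyset\}}$ is a bijection from the full probabilities on $\mc Z$ onto an open convex subset of $\R^{\mc Z\setminus\{\emptyset\}}$.
\item The marginal $\mu_W$ of a probability $\mu$ is determined by the moments $\widehat\mu(S)$ with $S\con W$.
\end{enumerate}
\end{prop}

\begin{proof}
By inclusion--exclusion,
\begin{equation}\label{eq:mobius}
\mu(Z)=\sum_{Z\con S\in\mc Z}(-1)^{\#(S\setminus Z)}\,\widehat\mu(S).
\end{equation}
Hence $\mu\mapsto(\widehat\mu(S))_{S\in\mc Z}$ is a linear automorphism of $\R^{\mc Z}$. The full probabilities are defined by $\widehat\mu(\emptyset)=1$ and finitely many strict linear inequalities, which gives (i). For (ii), apply \eqref{eq:mobius} to $\mu_W$.
\end{proof}

We identify $\mc P(n)$ with $\{0,1\}^n$. The \emph{$\delta$-fattening} of $\mc A\con\mc P(n)$ is
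\[
\mc A_\delta:=\{B\con n:\#(A\triangle B)\le\delta n\text{ for some }A\in\mc A\}.
\]
We use concentration of measure in the form of the bounded differences inequality \cite{McD}. It states that if $f$ is a function of $n$ independent random variables, and changing one of them changes $f$ by at most $1$, then for $s\ge0$ each of the events $f\ge\mathbb Ef+s$ and $f\le\mathbb Ef-s$ has probability at most $e^{-2s^2/n}$.

\begin{prop}\label{prop:fat}
Let $\sigma$ be a product probability on $\mc P(n)$, with possibly different factors, and let $\delta>0$. If $\sigma(\mc A)\ge4e^{-\delta^2n}$, then $\sigma(\mc A_\delta)\ge3/4$.
\end{prop}

\begin{proof}
Let $s$ be the mean of $f(B):=\min_{A\in\mc A}\#(A\triangle B)$. Then $\sigma(\mc A)\le e^{-2s^2/n}$, so $s<\delta n$, and therefore $1-\sigma(\mc A_\delta)\le e^{-2(\delta n-s)^2/n}$. Multiplying the two estimates gives $\sigma(\mc A)(1-\sigma(\mc A_\delta))\le e^{-\delta^2n}$.
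\end{proof}

\section{Concentration of measure and bipartite colorings}\label{sec:concentration}

In this section we prove an approximate Ramsey theorem for families of sets indexed by the vertices of a bipartite graph. We treat two cases at the same time. For a graph $\Gamma$ on a finite set $W$, we put
\[
\mc Z(\Gamma):=\mc P(W)\ \text{ in the \emph{soft case}},\qquad \mc Z(\Gamma):=\Ind(\Gamma)\ \text{ in the \emph{hard case}}.
\]
Only the soft case is needed for the Solecki ideal. The hard case is used for Kneser graphs.

The \emph{rows} of a sequence $\mb z=(Z_x)_{x<n}\in\mc P(W)^n$ are the sets
\[
\mb z_v:=\{x<n:v\in Z_x\}\qquad(v\in W).
\]
Its \emph{empirical measure} $e_{\mb z}$ is the law of $Z_x$ for a uniformly chosen $x<n$. Thus $\widehat{e_{\mb z}}(S)=\frac1n\#\bigcap_{v\in S}\mb z_v$ for non-empty $S$.

\begin{defi}[Approximate copies]
Let $\mu$ be a probability on $\mc Z(\Gamma)$ that is $(a,b)$-balanced over $\Gamma$. A sequence $\mb z\in\mc Z(\Gamma)^n$ is an \emph{$\vep$-copy} of $\mu$ if $e_{\mb z}$ is also $(a,b)$-balanced over $\Gamma$, and $|\widehat{e_{\mb z}}(S)-\widehat\mu(S)|\le\vep$ for all $S\con W$.
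\end{defi}

In particular, all the rows of an $\vep$-copy have exactly $an$ elements.

\begin{teo}\label{thm:bipartite}
Let $\Gamma$ be a finite bipartite graph with sides $W_0,W_1$ and at least one edge. Let $\mu$ be a full $(a,b)$-balanced probability on $\mc Z(\Gamma)$, with $a$ and $b$ rational. For all $r\ge1$ and $\vep>0$ there is $n\ge1$ with $an\in\N$ and with the following property. For every $c:[n]^{an}\times[n]^{an}\to r$ there is an $\vep$-copy $\mb z\in\mc Z(\Gamma)^n$ of $\mu$ such that $c(\mb z_u,\mb z_v)$ takes the same value for all edges $\{u,v\}$ of $\Gamma$, where $u\in W_0$ and $v\in W_1$.
\end{teo}

We will show that monochromatic sequences are not exponentially rare for the product measure $\mu^n$. For one particular balanced probability this follows from convexity, and the main task is to transfer it to all the others.

\begin{defi}[Local sets, thick sequences]
A set $F\con\mc P(W)^n$ is \emph{$\Gamma$-local} if it is defined by a conjunction of conditions, each of which involves either a single row $\mb z_v$ or the two rows $\mb z_u,\mb z_v$ of an edge $\{u,v\}$ of $\Gamma$. Let $M\con\N$ be infinite. A sequence $(F_n)_{n\in M}$ with $F_n\con\mc P(W)^n$ is \emph{$\mu$-thick} if $\lim_{n\in M}\mu^n(F_n)^{1/n}=1$.
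\end{defi}

The next lemma is our version of the fattening argument of \cite{LOU}.

\begin{lema}\label{lem:recouple}
Let $u,v$ be distinct non-adjacent vertices of a graph $\Gamma$ on $W$. Let $\mu,\nu$ be probabilities on $\mc Z(\Gamma)$ that have the same marginal on $W\setminus\{u\}$ and the same marginal on $W\setminus\{v\}$. If $\nu$ is full, then every $\mu$-thick sequence of $\Gamma$-local sets is $\nu$-thick.
\end{lema}

\begin{proof}
Let $\kappa:=\min_{Z\in\mc Z(\Gamma)}\nu(Z)>0$. For $0<\delta<1/2$ put
\[
H(\delta):=-\delta\log\delta-(1-\delta)\log(1-\delta),\qquad\gamma(\delta):=2H(\delta)+2\delta\log(1/\kappa).
\]
It suffices to prove that every $\Gamma$-local $F\con\mc P(W)^n$ satisfies
\begin{equation}\label{eq:recouple}
\mu^n(F)\le4e^{-\delta^2n}+2e^{\gamma(\delta)n}\,\nu^n(F).
\end{equation}
Indeed, for a $\mu$-thick sequence this gives $\liminf_n\nu^n(F_n)^{1/n}\ge e^{-\gamma(\delta)}$, and $\gamma(\delta)\to0$ as $\delta\to0$.

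The sequence $\mb y=(Y_x)_{x<n}$ given by $Y_x:=Z_x\setminus\{u,v\}$ has the same law under $\mu^n$ and $\nu^n$. Fix a value of $\mb y$ of positive probability, and let $\mu^{\mb y}$ and $\nu^{\mb y}$ be the corresponding conditional laws of the pair $(\mb z_u,\mb z_v)$. Both are products over $x<n$. By hypothesis they have the same first marginal $\sigma$ and the same second marginal $\sigma'$, and these are product probabilities on $\mc P(n)$. Let
\[
I:=\{x<n:Y_x\cup\{u\}\in\mc Z(\Gamma)\},\qquad J:=\{x<n:Y_x\cup\{v\}\in\mc Z(\Gamma)\}.
\]
Both conditional laws are concentrated on $\mc P(I)\times\mc P(J)$. Since $u$ and $v$ are not adjacent, $Y_x\cup\{u,v\}\in\mc Z(\Gamma)$ for $x\in I\cap J$. Hence every point of $\mc P(I)\times\mc P(J)$ has positive $\nu^{\mb y}$-mass, and this mass is a product of $n$ factors lying in $[\kappa,1]$. So if two such points differ in at most $s$ coordinates $x$, the ratio of their masses is at most $\kappa^{-s}$.

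No condition in the definition of $F$ involves both $\mb z_u$ and $\mb z_v$. Therefore the points of $\mc P(I)\times\mc P(J)$ that complete $\mb y$ to an element of $F$ form a rectangle $\mc A\times\mc B$, possibly empty. Suppose that $\mu^{\mb y}(\mc A\times\mc B)\ge4e^{-\delta^2n}$. Then the same lower bound holds for $\sigma(\mc A)$ and $\sigma'(\mc B)$. By Proposition \ref{prop:fat}, both $\sigma(\mc A_\delta)$ and $\sigma'(\mc B_\delta)$ are at least $3/4$, so $\nu^{\mb y}(\mc A_\delta\times\mc B_\delta)\ge1/2$. The $\delta$-fattening of a single set has at most $e^{H(\delta)n}$ elements, and consequently
\[
\frac12\le\sum_{(A,B)\in\mc A\times\mc B}\nu^{\mb y}(\{A\}_\delta\times\{B\}_\delta)\le e^{2H(\delta)n}\kappa^{-2\delta n}\,\nu^{\mb y}(\mc A\times\mc B)=e^{\gamma(\delta)n}\,\nu^{\mb y}(\mc A\times\mc B).
\]
Thus, whether or not our supposition holds,
\[
\mu^{\mb y}(\mc A\times\mc B)\le4e^{-\delta^2n}+2e^{\gamma(\delta)n}\,\nu^{\mb y}(\mc A\times\mc B).
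\]
Averaging over $\mb y$ gives \eqref{eq:recouple}.
\end{proof}

Moves of this kind connect any two full balanced probabilities. The linear algebra behind this is that of the inclusion--exclusion proof of the Hammersley--Clifford theorem \cite{Gri}.

\begin{prop}\label{prop:transfer}
Let $\Gamma$ be bipartite, and let $\mu$ and $\nu$ be full probabilities on $\mc Z(\Gamma)$, both $(a,b)$-balanced over $\Gamma$. Then a sequence of $\Gamma$-local sets is $\mu$-thick if and only if it is $\nu$-thick.
\end{prop}

\begin{proof}
Let $\mc N$ be the family of members of $\mc Z(\Gamma)$ that have at least two elements and are not edges. By Proposition \ref{prop:moments}(i), the moments indexed by $\mc N$ identify the full $(a,b)$-balanced probabilities with an open convex subset of $\R^{\mc N}$. Any two points of such a set are joined, inside it, by finitely many segments parallel to the coordinate axes. So we may assume that the moments of $\mu$ and $\nu$ differ only at one set $S\in\mc N$.

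As $\Gamma$ has no triangles, $S$ contains two distinct non-adjacent vertices $u,v$. By Proposition \ref{prop:moments}(ii), the marginals of $\mu$ and $\nu$ agree on $W\setminus\{u\}$ and on $W\setminus\{v\}$. Now Lemma \ref{lem:recouple} applies in both directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bipartite}]
Put $W:=W_0\cup W_1$, and let $\rho$ be the probability on $\{0,1\}^2$ given by
\[
\rho(1,1)=b,\qquad\rho(1,0)=\rho(0,1)=a-b,\qquad\rho(0,0)=1-2a+b.
\]
It is the marginal of $\mu$ on any edge. Since $\mu$ is full, all four values are positive, except that $\rho(1,1)=0$ in the hard case. We regard $\rho^n$ as a probability on $\mc P(n)\times\mc P(n)$.

Let $M$ be the set of all $n\ge1$ such that $an$ and $bn$ are integers. Suppose that for each $n\in M$ there is a coloring $c_n$ for which the conclusion fails. By Stirling's formula, the set of pairs $(A,B)\in[n]^{an}\times[n]^{an}$ with $\#(A\cap B)=bn$ has $\rho^n$-measure at least $n^{-O(1)}$. So it has a subset $C_n$, on which $c_n$ is constant, such that $\rho^n(C_n)^{1/n}\to1$.

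For a bipartite graph $\Delta$ with sides $W_0,W_1$, let $F_n(\Delta)$ be the set of all $\mb z\in\mc P(W)^n$ such that every row has $an$ elements and $(\mb z_u,\mb z_v)\in C_n$ for every edge $\{u,v\}$ of $\Delta$ with $u\in W_0$, $v\in W_1$. This set is $\Delta$-local.

\begin{claim}
For every such $\Delta$ there is a full probability $\nu$ on $\mc Z(\Delta)$, $(a,b)$-balanced over $\Delta$, for which $(F_n(\Delta))_{n\in M}$ is $\nu$-thick.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose first that $\Delta$ is complete bipartite. Take a random bit $\xi$ with mean $a$. Take bits $\eta=(\eta_v)_{v\in W_1}$ that are conditionally independent given $\xi$, and such that each $(\xi,\eta_v)$ has law $\rho$. Then take bits $(\xi_u)_{u\in W_0}$ that are conditionally independent given $\eta$, and such that each $(\xi_u,\eta)$ has the law of $(\xi,\eta)$. Let $\nu$ be the law of
\[
\{u\in W_0:\xi_u=1\}\cup\{v\in W_1:\eta_v=1\}.
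\]
It is $(a,b)$-balanced. In the soft case its support is $\mc P(W)$. In the hard case, $\xi=0$ is compatible with every value of $\eta$, and $\xi=1$ only with $\eta=0$, so the support is $\mc P(W_0)\cup\mc P(W_1)=\Ind(\Delta)$.

Perform this construction independently for each $x<n$, and let $A\con n$ be the set of coordinates where $\xi=1$. Conditioning first on $(\mb z_v)_{v\in W_1}$ and then on $A$, two applications of Jensen's inequality give
\[
\nu^n(F_n(\Delta))\ge\mathbb P\big((A,\mb z_v)\in C_n\text{ for all }v\in W_1\big)^{\#W_0}\ge\rho^n(C_n)^{\#W_0\cdot\#W_1}.
\]
So the sequence is $\nu$-thick.

We now delete edges one at a time. Let $\Delta$ be obtained from $\Delta^+$ by deleting $\{u,v\}$, and let $\nu^+$ work for $\Delta^+$. Since $F_n(\Delta^+)\con F_n(\Delta)$, the sequence $(F_n(\Delta))_n$ is $\nu^+$-thick. In the soft case take $\nu:=\nu^+$. In the hard case let $\nu$ have the same marginals as $\nu^+$ on $W\setminus\{u\}$ and on $W\setminus\{v\}$, and make the events $u\in Z$ and $v\in Z$ conditionally independent given $Z\setminus\{u,v\}$. Then $\nu(Z)>0$ exactly when both $Z\setminus\{u\}$ and $Z\setminus\{v\}$ belong to $\Ind(\Delta^+)$, that is, when $Z\in\Ind(\Delta)$. So $\nu$ is full on $\mc Z(\Delta)$. It is $(a,b)$-balanced over $\Delta$, because no edge of $\Delta$ contains both $u$ and $v$. By Lemma \ref{lem:recouple}, applied to $\Delta$, the sequence is $\nu$-thick.
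\end{proof}

By the Claim and Proposition \ref{prop:transfer}, the sequence $(F_n(\Gamma))_{n\in M}$ is $\mu$-thick. On the other hand, by the bounded differences inequality, the $\mu^n$-probability that $|\widehat{e_{\mb z}}(S)-\widehat\mu(S)|>\vep$ for some $S\con W$ is at most $2^{\#W+1}e^{-2\vep^2n}$. So for large $n\in M$ there is $\mb z\in F_n(\Gamma)\cap\mc Z(\Gamma)^n$ for which this does not happen. By the definitions of $F_n(\Gamma)$ and $C_n$, the measure $e_{\mb z}$ is $(a,b)$-balanced and $c_n(\mb z_u,\mb z_v)$ is the same on all edges. This contradicts the choice of $c_n$.
\end{proof}

\section{Homogeneous families with large piercing number}\label{sec:finite}

Approximate copies are not enough for our purposes, since a single point can make an empty intersection non-empty. In this section we remove both the error and the restriction to bipartite graphs. Given a graph $G$ on $m$, we call a complex $\mc K$ on $m$ \emph{soft} if $[m]^2\con\mc K$, and \emph{hard} if $\mc K=\Ind(G)$.

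\begin{teo}\label{thm:finite}
Let $G$ be a graph on $m\ge2$, and let $\mc K$ be a soft or hard complex on $m$ that carries an $(a_0,b_0)$-balanced probability over $G$. For all $0<\alpha<a_0$ and $r\ge1$ there is $N$ with the following property. If $n\ge N$ and $1\le k\le\alpha n$, then for every $r$-coloring of the pairs of elements of $[n]^k$ there are distinct $A_0,\dots,A_{m-1}\in[n]^k$ such that
\begin{enumerate}[(i),wide=0pt]
\item the pairs $\{A_i,A_j\}$, for $\{i,j\}$ an edge of $G$, all have the same color;
\item $\{i<m:x\in A_i\}\in\mc K$ for every $x<n$.
\end{enumerate}
\end{teo}

Before the proof we derive the consequences announced in the introduction. The first one solves the problem of Holmsen, Hru\v s\'ak and Rold\'an-Pensado.

\begin{coro}\label{cor:piercing}
For all $0<\alpha<1$ and $r,t\ge1$ there is $N$ such that, if $n\ge N$ and $1\le k\le\alpha n$, then every $r$-coloring of the pairs of elements of $[n]^k$ has a homogeneous family $\mc A\con[n]^k$ with $\tau(\mc A)>t$.
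\end{coro}

\begin{proof}
Choose a prime $q$ with $a_0:=1-1/q>\alpha$. Let $L_0,\dots,L_{m-1}$ be the one-dimensional subspaces of $\mathbb F_q^{t+1}$, and let $G$ be the complete graph on $m$. For a linear functional $\xi$ on $\mathbb F_q^{t+1}$ put $Z_\xi:=\{i<m:L_i\not\con\ker\xi\}$, and let $\mc K$ consist of all subsets of the sets $Z_\xi$. The values of a uniformly random $\xi$ at two linearly independent vectors are independent and uniform. So the law of $Z_\xi$ is $(a_0,a_0^2)$-balanced, and $\mc K$ is soft.

Let $\mc A=\{A_i\}_{i<m}$ be given by Theorem \ref{thm:finite}. If $t$ points pierced $\mc A$, then by (ii) the set $m$ would be covered by $t$ sets of the form $Z_\xi$. This is impossible, since any $t$ functionals on $\mathbb F_q^{t+1}$ vanish on a common $L_i$.
\end{proof}

\begin{coro}\label{cor:sharp}
Let $1\le\ell<m$, $r\ge1$ and $\vep>0$. If $k$ is large enough and $n\ge(m/\ell+\vep)k$, then every $r$-coloring of the pairs of elements of $[n]^k$ has a homogeneous family of $m$ sets such that no point belongs to more than $\ell$ of them.
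\end{coro}

\begin{proof}
Let $G$ be complete and let $\mc K$ consist of the subsets of $m$ with at most $\ell$ elements. It is hard if $\ell=1$ and soft otherwise. The uniform probability on $[m]^\ell$ is balanced, with $a_0=\ell/m$.
\end{proof}

\begin{rem}
Counting incidences shows that such a family can only exist if $n\ge mk/\ell$, so the constant is optimal. For $m=3$ and $\ell=2$ we get homogeneous triples with empty intersection when $n\ge(3/2+\vep)k$ and $k$ is large, and in particular when $n=2k-1$. The ratio $n/k=3/2$ itself does not work. In that case every point lies in exactly two sets of any triple with empty intersection, so no such triple is homogeneous if $\{A,B\}$ is colored according to whether $0\in A\cap B$. Hence \cite[Problem 3]{HMPSZ} has a positive answer, and the ratios in \cite[Problem 4]{HMPSZ} have infimum $3/2$, which is not attained.
\end{rem}

Recall that $\KG(n,k)$ is the graph on $[n]^k$ whose edges are the pairs of disjoint sets. The \emph{fractional chromatic number} $\chi_f(G)$ is the least $\beta$ such that some probability $\mu$ on $\Ind(G)$ has $\widehat\mu(\{v\})\ge1/\beta$ for all vertices $v$. Clearly $\KG(n,k)$ contains no copy of $G$ if $n<\chi_f(G)k$.

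\begin{coro}\label{cor:kneser}
Let $G$ be a finite graph with at least one edge, let $r\ge1$ and $\vep>0$. If $k$ is large enough and $n\ge(\chi_f(G)+\vep)k$, then every $r$-coloring of the edges of $\KG(n,k)$ has a monochromatic copy of $G$. In particular, for all $s,t\ge2$,
\[
\lim_{k\to\infty}\frac{R^{\KG}_k(s,t)}k=\max\{s,t\}.
\]
\end{coro}

\begin{proof}
Take a random independent set witnessing the value of $\chi_f(G)$, and discard each of its vertices with a suitable probability. This gives a $(1/\chi_f(G),0)$-balanced probability on $\mc K:=\Ind(G)$. Extend the given coloring arbitrarily to all pairs and apply Theorem \ref{thm:finite}. By (ii), $A_i\cap A_j=\emptyset$ for every edge $\{i,j\}$. For the last statement take the complete graph on $\max\{s,t\}$ vertices. The lower bound comes from a constant coloring.
\end{proof}

\subsection{Pictures and the absorption of errors}

Fix $G$, $\mc K$, $\alpha$ and $r$ as in Theorem \ref{thm:finite}. By Ramsey's theorem, fix $R$ such that every $r$-coloring of $[R]^2$ has a homogeneous set of size $m$. We follow the scheme of the partite construction \cite{NR}, carrying a probability along.

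\begin{defi}[Pictures]
A \emph{picture} is a triple $P=(V,\pi,\mc H)$, where $V$ is a finite set, $\pi:V\to R$, and $\mc H$ is a set of maps $h:m\to V$ such that $\pi\circ h$ is strictly increasing. Its graph $\Gamma_P$ has the edges $\{h(i),h(j)\}$, for $h\in\mc H$ and $\{i,j\}$ an edge of $G$. An edge $\{u,v\}$ \emph{lies over} $\{\pi(u),\pi(v)\}$. The complex of $P$ is
\[
\mc Z_P:=\{Z\con V:h^{-1}(Z)\in\mc K\text{ for all }h\in\mc H\}.
\]
The picture is \emph{admissible} if $\mc Z_P$ carries a probability that is $(a,b)$-balanced over $\Gamma_P$ for some $a>\alpha$ and some $b$. A \emph{morphism} from $P$ to $P'=(V',\pi',\mc H')$ is a map $f:V\to V'$, not necessarily injective, such that $\pi'\circ f=\pi$ and $f\circ h\in\mc H'$ for all $h\in\mc H$.
\end{defi}

If $\mc K$ is hard, then $\mc Z_P=\Ind(\Gamma_P)$. If $\mc K$ is soft, then $\mc Z_P$ contains every set on which $\pi$ takes at most two values.

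\begin{lema}\label{lem:full}
If $P$ is admissible, then $\mc Z_P$ carries a full $(a,b)$-balanced probability with $a>\alpha$ and with $a,b$ rational.
\end{lema}

\begin{proof}
As in \cite{She}, for $s>0$ let $\theta:\mc Z_P\to\R$ be the function with $\widehat\theta(S)=s^{\#S}$ for all $S\in\mc Z_P$. By \eqref{eq:mobius}, $\theta(Z)=s^{\#Z}(1+O(s))$ as $s\to0$. So for small $s$ it is a full probability. It is $(s,s^2)$-balanced in the soft case and $(s,0)$-balanced in the hard case. Mixing a witness of admissibility with a small multiple of $\theta$ gives a full $(a,b)$-balanced probability with $a>\alpha$. By Proposition \ref{prop:moments}(i), we may replace $a$, and in the soft case also $b$, by nearby rationals.
\end{proof}

\begin{lema}\label{lem:step}
Let $P$ be admissible and let $p<q<R$. There is an admissible picture $P'$ such that, for every $r$-coloring of the pairs of its vertices, some morphism $P\to P'$ sends all the edges of $\Gamma_P$ lying over $\{p,q\}$ to pairs of one color.
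\end{lema}

\begin{proof}
Write $P=(V,\pi,\mc H)$. Let $W_0:=\pi^{-1}(p)$, $W_1:=\pi^{-1}(q)$ and $W:=W_0\cup W_1$, and let $\Gamma$ be the bipartite graph induced by $\Gamma_P$ on $W$. If $\Gamma$ has no edges, take $P':=P$. Otherwise let $\mu$, $a$ and $b$ be given by Lemma \ref{lem:full}. We have $\mc Z_P\cap\mc P(W)=\mc Z(\Gamma)$, in the soft or the hard sense according to $\mc K$. So $\mu_W$ is a full $(a,b)$-balanced probability on $\mc Z(\Gamma)$.

By Proposition \ref{prop:moments}(i) there is $\vep>0$ such that changing each moment $\widehat\mu(S)$, for $\emptyset\ne S\in\mc Z_P$, by at most $\vep$ always gives the moments of a full probability on $\mc Z_P$. Let $n$ be given by Theorem \ref{thm:bipartite} for $\Gamma$, $\mu_W$, $r$ and $\vep$, and let $\Phi\con\mc Z(\Gamma)^n$ be the set of all $\vep$-copies of $\mu_W$. By the choice of $\vep$, for each $\mb z\in\Phi$ there is a probability $\nu_{\mb z}$ on $\mc Z_P$ such that, for $S\in\mc Z_P$,
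\[
\widehat{\nu_{\mb z}}(S)=\begin{cases}\widehat{e_{\mb z}}(S)&\text{if }S\con W,\\ \widehat\mu(S)&\text{otherwise.}\end{cases}
\]
It is $(a,b)$-balanced over $\Gamma_P$, and its marginal on $W$ is exactly $e_{\mb z}$. This is how the vertices outside $W$ absorb the error of the copy.

Let $V'$ be the disjoint union of $\{p,q\}\times[n]^{an}$ and $(V\setminus W)\times\Phi$. Let $\pi'$ be the first coordinate on the former set, and put $\pi'(v,\mb z):=\pi(v)$ on the latter. For $\mb z\in\Phi$ define $f_{\mb z}:V\to V'$ by
\[
f_{\mb z}(v):=\begin{cases}(\pi(v),\mb z_v)&\text{if }v\in W,\\(v,\mb z)&\text{otherwise,}\end{cases}
\]
and let $\mc H':=\{f_{\mb z}\circ h:\mb z\in\Phi,\ h\in\mc H\}$. Then $P':=(V',\pi',\mc H')$ is a picture, and each $f_{\mb z}$ is a morphism. Given $c:[V']^2\to r$, apply the property of $n$ to the coloring $(A,B)\mapsto c(\{(p,A),(q,B)\})$. It gives $\mb z\in\Phi$ such that $f_{\mb z}$ is as required.

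It remains to see that $P'$ is admissible. Choose $x<n$ uniformly at random. Given $x$, choose independently for each $\mb z\in\Phi$ a set $Y^{\mb z}\in\mc Z_P$, according to $\nu_{\mb z}$ conditioned on the event
\[
Y^{\mb z}\cap W=\{v\in W:x\in\mb z_v\}.
\]
The right-hand side has law $e_{\mb z}$, which is the marginal of $\nu_{\mb z}$ on $W$. So the conditioning is legitimate, and the unconditional law of $Y^{\mb z}$ is $\nu_{\mb z}$. Put
\[
Z':=\big(\{p,q\}\times\{A\in[n]^{an}:x\in A\}\big)\cup\{(v,\mb z):\mb z\in\Phi,\ v\in Y^{\mb z}\setminus W\}.
\]
Then $f_{\mb z}^{-1}(Z')=Y^{\mb z}$ for every $\mb z\in\Phi$. Hence $(f_{\mb z}\circ h)^{-1}(Z')=h^{-1}(Y^{\mb z})\in\mc K$ for all $h\in\mc H$, that is, $Z'\in\mc Z_{P'}$.

A vertex $(p,A)$ or $(q,A)$ belongs to $Z'$ with probability $\#A/n=a$, and a vertex $(v,\mb z)$ with probability $\widehat{\nu_{\mb z}}(\{v\})=a$. Every edge of $\Gamma_{P'}$ is the image under some $f_{\mb z}$ of an edge $\{u,v\}$ of $\Gamma_P$, so it is contained in $Z'$ with probability $\widehat{\nu_{\mb z}}(\{u,v\})=b$. Thus the law of $Z'$ is $(a,b)$-balanced.
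\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For each $X\in[R]^m$ take a map $h_X$ on $m$, these maps being injective with pairwise disjoint ranges. Let $P_0$ be the picture formed by them on the union of their ranges, with $\pi\circ h_X$ the increasing enumeration of $X$. Independent copies of the given probability on $\mc K$ show that $P_0$ is admissible. Enumerate $[R]^2$ as $d_1,\dots,d_L$, and let $P_j$ be obtained from $P_{j-1}$ and $d_j$ by Lemma \ref{lem:step}. Write $P_L=(V,\pi,\mc H)$.

\begin{claim}
For every $c:[V]^2\to r$ there is $h\in\mc H$ such that $c(\{h(i),h(j)\})$ is the same for all edges $\{i,j\}$ of $G$.
\end{claim}

\begin{proof}[Proof of Claim]
We define morphisms $g_j:P_j\to P_L$ by downward recursion, with $g_L$ the identity. Given $g_j$, color each pair $\{u,v\}$ of vertices of $P_j$ by $c(\{g_j(u),g_j(v)\})$, or by $0$ if $g_j(u)=g_j(v)$. Let $f_j:P_{j-1}\to P_j$ be the morphism provided by Lemma \ref{lem:step} for this coloring, and put $g_{j-1}:=g_j\circ f_j$. Then $g_{j-1}$ sends the edges over $d_j$ to pairs of one color, say $c^*(d_j)$.

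The map $g_0$ factors through each $g_{j-1}$, and morphisms send edges over $d_j$ to edges over $d_j$. So $g_0$ sends every edge of $P_0$ over $d_j$ to a pair of color $c^*(d_j)$, for all $j$. If $X\in[R]^m$ is homogeneous for $c^*$, then $h:=g_0\circ h_X$ is as required.
\end{proof}

Let $\mu$ be an $(a,b)$-balanced probability on $\mc Z_{P_L}$ with $a>\alpha$. Choose $N\ge\#V$ such that $a(n-\#V)-2^{\#V}\ge\alpha n$ for all $n\ge N$. Fix $n\ge N$ and $1\le k\le\alpha n$. Inside $n$ choose distinct points $x_v$, for $v\in V$, and pairwise disjoint sets $B_Z$, for $Z\in\mc Z_{P_L}$, that avoid these points and satisfy $\#B_Z=\lfloor\mu(Z)(n-\#V)\rfloor$. For every $v\in V$ the set $\bigcup_{Z\ni v}B_Z$ has at least $\alpha n\ge k$ elements. Let $A^v$ consist of $k-1$ of them together with $x_v$.

The sets $A^v\in[n]^k$ are distinct, and $\{v\in V:x\in A^v\}\in\mc Z_{P_L}$ for every $x<n$. A coloring of the pairs of elements of $[n]^k$ thus induces a coloring of $[V]^2$. If $h$ is given by the Claim, then the sets $A_i:=A^{h(i)}$ satisfy (i) and (ii).
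\end{proof}

The proof gives very poor bounds for $N$, and hence for the error term in Corollary \ref{cor:kneser}.

\begin{question}
For fixed $s\ge3$, is $R_k^{\KG}(s,s)-sk$ bounded as $k\to\infty$?
\end{question}

\section{Colorings and the Solecki ideal}\label{sec:solecki}

We now return to $\mc S$. We show that it does not contain $\hom(c)$ for any finite coloring $c$ of pairs, and that it does so for a coloring of triples. In the terminology of \cite{LOU}, the Solecki ideal contains a c-coloring ideal, and the least dimension in which this happens is $3$.

\subsection{Colorings of pairs}

The argument handles countably many colorings at once.

\begin{teo}\label{thm:pairs}
Let $(c_j)_{j\in\N}$ be colorings of $[\Omega]^2$, each with finitely many colors. There is an $\mc S$-positive $\mc A\con\Omega$ such that, for every $j$, some cofinite subset of $\mc A$ is $c_j$-homogeneous.
\end{teo}

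Cofinite subsets of positive sets are positive. Together with the observation on $\mc R$ in Section \ref{sec:prelim}, this gives the answer to Hru\v s\'ak's question.

\begin{coro}\label{cor:katetov}
Every finite coloring of $[\Omega]^2$ has an $\mc S$-positive homogeneous set. Consequently, $\mc R\not\le_K\mc S$. \qed
\end{coro}

Corollary \ref{cor:piercing} provides finite homogeneous families with large piercing number. We must also control the colors between different families. To do so, we give up one member of each family and build all the later families inside it.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $r_j$ be the number of colors of the product coloring $d_j:=(c_0,\dots,c_j)$. Apply Corollary \ref{cor:piercing} with $\alpha=1-2^{-j-2}$, $r=r_j$ and $t=j+1$, taking $n=2^l$ large and $k=\alpha n$. Identify the points of $n$ with the cylinders of length $l$. We obtain a finite family $\mc V_j$ of clopen sets of measure $1-2^{-j-2}$ such that
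\begin{equation}\label{eq:level}
\text{every $r_j$-coloring of $[\mc V_j]^2$ has a homogeneous $\mc B\con\mc V_j$ with $\tau(\mc B)>j+1$.}
\end{equation}

Let $T:=\bigcup_{j\in\N}\prod_{i<j}\mc V_i$, ordered by extension. For $s\in T$ the clopen set $\bigcap_{i<|s|}s(i)$, which is $\cantor$ if $s$ is empty, has measure greater than $1/2$. So it contains infinitely many members of $\Omega$. As $T$ is countable, we can choose pairwise distinct $U_s\in\Omega$ with $U_s\con\bigcap_{i<|s|}s(i)$. For $s\ne t$ we write $d_j(s,t)$ for $d_j(\{U_s,U_t\})$.

A set $D\con T$ is \emph{dense above $s$} if every extension of $s$ has an extension in $D$. If such a set is split into finitely many pieces, then one piece is dense above some extension of $s$. Otherwise we could extend $s$ successively so as to avoid each piece.

\begin{claim}
Let $D$ be dense above $s$, and let $j:=|s|$. There are a proper extension $s'$ of $s$, disjoint sets $Q,D'\con D$, and a color $\zeta$ such that
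\begin{enumerate}[a),wide=0pt]
\item $Q$ is finite and $\tau(\{U_t:t\in Q\})>j$;
\item $D'$ is dense above $s'$;
\item $d_j(t,t')=\zeta$ whenever $t\in Q$, $t'\in Q\cup D'$ and $t\ne t'$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Enumerate $\mc V_j$ as $B_0,\dots,B_{p-1}$. We choose $s_i$, $D_i$ and $t_i$ by recursion on $i<p$. The set of all $t\in D$ that extend $s^\frown B_i$ is dense above $s^\frown B_i$. Split it according to the value of $(d_j(t_{i'},t))_{i'<i}$. Let $D_i$ be a piece that is dense above some extension $s_i$ of $s^\frown B_i$, and pick $t_i\in D_i$.

Color $\{B_{i'},B_i\}$ by $d_j(t_{i'},t_i)$. By \eqref{eq:level} there is $I\con p$ such that $\{B_i:i\in I\}$ is homogeneous, of color $\zeta$ say, and has piercing number greater than $j+1$. Let $i^*:=\max I$, and put
\[
Q:=\{t_i:i\in I\setminus\{i^*\}\},\qquad D':=D_{i^*},\qquad s':=s_{i^*}.
\]
The sets $Q$ and $D'$ are disjoint, since their elements pass through different immediate successors of $s$. Removing $B_{i^*}$ lowers the piercing number by at most one, and $U_{t_i}\con B_i$, so a) holds. Condition b) is clear. Finally, for $i\in I\setminus\{i^*\}$ and $t'\in D'$ we have $d_j(t_i,t')=d_j(t_i,t_{i^*})=\zeta$, and c) follows.
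\end{proof}

Start with $D=T$ and the empty sequence, and apply the Claim repeatedly, each time to the pair $D',s'$ just obtained. This produces integers $j_0<j_1<\cdots$, pairwise disjoint finite sets $Q_l\con T$, and colors $\zeta_l$ with the following properties. First, $\tau(\{U_t:t\in Q_l\})>j_l$. Second, $d_{j_l}(t,t')=\zeta_l$ for all distinct $t\in Q_l$ and $t'\in\bigcup_{l'\ge l}Q_{l'}$.

By diagonalization there is an infinite $L\con\N$ such that, for each $j$, the $j$-th coordinate of $\zeta_l$ is eventually constant along $L$. The family
\[
\mc A:=\{U_t:t\in Q_l\text{ for some }l\in L\}
\]
has infinite piercing number. For each $j$ it becomes $c_j$-homogeneous once the members coming from finitely many $Q_l$ are removed.
\end{proof}

\subsection{A coloring of triples}

In a triple, the first set can prescribe the scale at which the other two are compared. This is enough to force a common point.

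For $U\in\Omega$ let $\ell(U)$ be the least $l$ such that $U$ is a union of cylinders of length $l$. We first prune the thin parts of $U$, by a device that goes back to A.~Ku\v cera \cite{Kuc}.

\begin{lema}\label{lem:prune}
Every $U\in\Omega$ has a non-empty subset $U^*$ that is a union of cylinders of length $\ell(U)$ and such that, for every finite binary sequence $s$, either $U^*\cap[s]=\emptyset$ or $\lambda(U^*\cap[s])\ge4^{-|s|-2}$.
\end{lema}

\begin{proof}
Start with $C:=U$. As long as there is $s$ with $0<\lambda(C\cap[s])<4^{-|s|-2}$, replace $C$ by $C\setminus[s]$. If $C$ is a union of cylinders of length $\ell(U)$, then such an $s$ has $|s|<\ell(U)$, so the new set is again such a union. No $s$ is used twice, and so the process stops. The total measure removed is at most $\sum_l2^l4^{-l-2}=1/8$. The final set is the required $U^*$.
\end{proof}

\begin{defi}[The intersection coloring]
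Fix such a set $U^*$ for each $U\in\Omega$, and fix an ordering $<$ of $\Omega$ of type $\omega$. Define $\mathfrak i:[\Omega]^3\to2$ as follows. For $U<V<W$, put $\mathfrak i(\{U,V,W\})=1$ exactly when every cylinder of length $\ell(U)$ that meets $W^*$ also meets $V^*\cap W^*$.
\end{defi}

\begin{teo}\label{thm:triples}
$\hom(\mathfrak i)\con\mc S$.
\end{teo}

\begin{proof}
Finite sets belong to $\mc S$, so let $U_0<U_1<\cdots$ enumerate an infinite homogeneous set.

\noindent{\sc Case 1.} The color is $0$. For $1\le i<j$ choose $s_{i,j}$ of length $\ell(U_0)$ such that $[s_{i,j}]$ meets $U_j^*$ but not $U_i^*\cap U_j^*$. By Ramsey's theorem there are $s$ and an infinite set $M$ with $s_{i,j}=s$ for all $i<j$ in $M$. The sets $U_j^*\cap[s]$, for $j\in M\setminus\{\min M\}$, are then non-empty and pairwise disjoint. By Lemma \ref{lem:prune} each of them has measure at least $4^{-|s|-2}$, which is impossible.

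\noindent{\sc Case 2.} The color is $1$. Put $E_0:=\cantor$ and $E_j:=U_1^*\cap\dots\cap U_j^*$ for $j\ge1$. Fix $N\ge1$. We show by induction on $j<N$ that $E_j\cap U_N^*\ne\emptyset$. This is clear for $j=0$. Suppose that it holds for $j$ and that $j+1<N$. Choose $i\le j$ with $\ell(U_i)$ maximal. Then $E_j$ is a union of cylinders of length $\ell(U_i)$, and one of them meets $U_N^*$. Since $\{U_i,U_{j+1},U_N\}$ has color $1$, this cylinder meets $U_{j+1}^*\cap U_N^*$. Hence $E_{j+1}\cap U_N^*\ne\emptyset$.

As $N$ was arbitrary, every $E_j$ is non-empty, and by compactness $\bigcap_{j\ge1}U_j\ne\emptyset$. So the homogeneous set has piercing number at most $2$.
\end{proof}

\end{document}
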